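\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Testing of Generalised Coherent States via Doob's $h$-Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Product states, Slater determinants and fermionic Gaussian states are all generalised coherent states, that is, orbits of a highest weight vector under a compact Lie group. Membership in some of these families can be tested with a number of copies that is independent of the size of the system, but the known proofs treat one family at a time. We determine the number of copies for every irreducible representation of every compact connected Lie group. Up to universal constants, separating coherent states from states of infidelity $\eps$ takes $\eps^{-1}+(M/\eps)^{1/2}$ copies, where $M$ is read off from the highest weight. Size-independent testing is therefore possible exactly when $M$ stays bounded. We also give an explicit soundness bound for any number of copies, whose leading constant is optimal for the three families above. The proof identifies the acceptance probability of the optimal test with the survival probability of a Doob $h$-transform of Brownian motion, following an idea from the analysis of first hitting diffusion models.
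\end{abstract}

\section{Introduction}

A basic task in quantum property testing is to decide, from $n$ copies of an unknown state, whether it belongs to a given family or is far from all of its members. Many families of physical interest are orbits of a highest weight vector in an irreducible representation of a compact group \cite{Per}. Examples are product states, spin coherent states, Slater determinants, and pure fermionic Gaussian states of fixed parity. Every such orbit has a canonical test, which projects the $n$ copies onto the Cartan component of the $n$-th tensor power. For two copies this test accepts with certainty exactly on the orbit \cite{Lic,KB}.

The difficulty is soundness: how likely is the test to reject a state at a given distance from the orbit? Compactness gives a bound for each fixed representation, but no control as the number of particles or modes grows. Harrow and Montanaro \cite{HM} proved a size-independent bound for product states. The Gaussian case was resolved only this autumn \cite{IOPTZ,YR,WL,BCWW}. These results raise the question of which highest weight orbits can be tested with a bounded number of copies, and how many copies the others need. To our knowledge this question has been open.

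\subsection*{Our contribution}
We answer it for all compact connected Lie groups. Theorem~\ref{thm:main} shows that the optimal number of copies, over all measurements, is
\[
n^*(\eps)\asymp \frac1\eps+\sqrt{\frac M\eps}
\]
with universal constants. For $SU(N)$, the parameter $M$ is the largest ratio between the length of an interior run of equal rows of the Young diagram and the sum of the two adjacent steps. The other classical groups have a similar rule, and exceptional groups have $M=0$. The upper bound follows from Theorem~\ref{thm:sound}, which bounds the acceptance probability for every $n$ and every state.

The method comes from the analysis of first hitting diffusion models by Bienewald and Trottner \cite{BT}, building on \cite{YWL}. They extend a boundary density harmonically and use the extension to $h$-transform a Brownian motion. The loss then becomes an occupation integral of the transformed process, which they estimate separately in the bulk and in a layer around the target. We carry this scheme over to the complexified group. The rejection probability becomes an occupation integral, and the target is the orbit of coherent states. All estimates take place in a tube of universal radius around the orbit. The $h$-transform then transfers them to states outside the tube.

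\subsection*{Related work}
The analysis of the product test \cite{HM} was sharpened in \cite{SW,Opt}. For that test with two copies, those bounds are better than ours at large distance. Mode-independent Gaussianity tests were obtained independently in \cite{IOPTZ,YR,WL,BCWW}, largely through spectral estimates for overlapping projections on a few copies. Three of these papers also treat bosons, which we do not. We claim no priority for mode independence in the case of Gaussian states or Slater determinants. The simplest case of our lower bound is related to the known difficulty of distinguishing real from complex states \cite{HBK}.

The acceptance probability is a normalised moment of the Husimi function. That coherent states maximise it is Sugita's theorem \cite{Sug}. For the related Wehrl entropy problem see \cite{LS,Zha}, and for its stability in symmetric representations of $SU(N)$ see \cite{NRT,GO}. The Brownian motion that we transform appears in physics as continuous isotropic measurement \cite{Sho,JC}. Beyond textbook representation theory and It\^o's formula, the only external result we use is Littlewood's restriction rule, stated in Appendix~\ref{app:hard}.

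\subsection*{Notation}
Hilbert space inner products $\langle\cdot,\cdot\rangle$ are linear in the second argument, and $\Pi_U$ is the orthogonal projection onto $U$. The inner product on the Lie algebra is $(\cdot,\cdot)$, with norm $|\cdot|$. The symbols $\lesssim$ and $\asymp$ hide only numerical constants.

\subsection*{Structure of the paper}
Section~\ref{sec:main} introduces the $h$-transform and the test and states the results. Section~\ref{sec:proof} states the intermediate results and derives the main theorems from them. Section~\ref{sec:concl} discusses limitations. All remaining proofs are in the appendices.

\section{Setting and main result}\label{sec:main}

Let $V$ be an irreducible unitary representation of a compact connected Lie group $K$, with highest weight $\lambda$ and unit highest weight vector $v$. The centre acts by phases, so we may assume that $K$ is a product of simply connected simple groups, each acting nontrivially. The set of \emph{coherent states} is $\cC=\{e^{i\vartheta}kv:\vartheta\in\mathbb R,\ k\in K\}$. The cone $\C\,\cC$ is stable under the complexification $K_\C$, whose Lie algebra we call $\mathfrak g$. For $\psi\neq0$ define the fidelity and infidelity
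\[
\omega(\psi)=\max_{y\in\cC}\frac{|\langle y,\psi\rangle|^2}{\|\psi\|^2},\qquad \delta(\psi)=1-\omega(\psi).
\]
We assume throughout that not every unit vector is coherent.

Fix an invariant inner product on $i\mathfrak k$, and regard roots and weights as elements of $i\mathfrak k$. Let $\rho$ be half the sum of the positive roots. Choose root vectors with $E_\alpha^*=E_{-\alpha}$ and $[E_\alpha,E_{-\alpha}]=\alpha$. Let $(X_j)$ be the orthonormal basis of $i\mathfrak k$ made of an orthonormal basis of the Cartan part together with $(E_\alpha+E_{-\alpha})/\sqrt2$ and $i(E_\alpha-E_{-\alpha})/\sqrt2$ for $\alpha>0$. The Casimir operator $\sum_jX_j^2$ acts as $C_\nu=(\nu,\nu+2\rho)$ on the irreducible module $V_\nu$. Consequently, every $x\in V_\nu$ of weight $\nu-\beta$ satisfies
\begin{equation}\label{eq:cas}
\sum_{\alpha>0}\|E_\alpha x\|^2=\Big((\nu+\rho,\beta)-\tfrac12|\beta|^2\Big)\|x\|^2 .
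\end{equation}
The vector $v^{\otimes n}$ generates the \emph{Cartan component} $V_{n\lambda}\subset V^{\otimes n}$, which has multiplicity one. Write $P_n$ for the projection onto it, and set
\[
p_n(\psi)=\frac{\|P_n\psi^{\otimes n}\|^2}{\|\psi\|^{2n}},\qquad
\mu(\psi)=\sum_j\frac{\langle\psi,X_j\psi\rangle}{\|\psi\|^2}X_j,\qquad
D(\psi)=|\lambda|^2-|\mu(\psi)|^2 .
\]
Finally, let $H=|\lambda|^2-\lambda$, viewed as an operator on $V$. It acts as $(\lambda,\beta)$ on vectors of weight $\lambda-\beta$. The following facts are classical \cite{DF}.

\begin{lemma}\label{lem:defect}
We have $D\ge0$, with equality exactly on multiples of coherent states. The operator $H$ is nonnegative with kernel $\C v$. Every unit vector $\psi$ satisfies $|\lambda-\mu(\psi)|^2\le2\langle\psi,H\psi\rangle$.
\end{lemma}

For smooth $f$ on $V\setminus\{0\}$ put $\partial_jf(\psi)=\frac{d}{dt}f(e^{tX_j}\psi)|_{t=0}$, and let $\nabla=(\partial_j)_j$ and $\Delta=\sum_j\partial_j^2$. The operator $\frac12\Delta$ generates the motion of $\psi$ under a Brownian motion on $K_\C$ driven in the directions $i\mathfrak k$. Fix $n\ge2$ and take
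\[
h(\psi)=\|\psi\|^{2n},\qquad\text{with score}\quad\nabla\log h=2n\mu .
\]
We will see that $h$ is superharmonic for $\Delta-4C_{n\lambda}$, while $hp_n$ is harmonic for it. The corresponding $h$-transform is the solution of
\[
dZ_t=\sum_jX_jZ_t\circ dW^j_t+2n\,\mu(Z_t)Z_t\,dt,\qquad Z_0=\psi,
\]
killed at rate $2n(n-1)D(Z_t)$. The coefficients are smooth and homogeneous of degree one, so $Z$ neither explodes nor hits $0$. Before killing, its generator is $\frac12\cL$, where $\cL=\Delta+2\nabla\log h\cdot\nabla$. The conditional probability of surviving until time $t$ is
\[
N_t=\exp\Big(-2n(n-1)\int_0^tD(Z_s)\,ds\Big).
\]

\begin{lemma}\label{lem:h}
It holds that
\[
p_n(\psi)=\E N_\infty=1-2n(n-1)\,\E\int_0^\infty N_tD(Z_t)\,dt .
\]
If $R$ is a smooth function on the projective space of $V$ with $R=1$ on $\cC$ and $\cL R\le4n(n-1)DR$, then $p_n\le R$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:main}.

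\subsection{Two parameters of the representation}

Write $\Lambda_\alpha=(\lambda,\alpha)$ and $\Phi=\{\alpha>0:\Lambda_\alpha>0\}$. The vectors $\tau_\alpha=\Lambda_\alpha^{-1/2}E_{-\alpha}v$, $\alpha\in\Phi$, are an orthonormal basis of the tangent space $T$ of the orbit, and $\mathfrak gv=\C v\oplus T$. The normal space $\cN=(\mathfrak gv)^\perp$ is nonzero by our standing assumption. The first parameter is
\begin{equation}\label{eq:Gamma}
\Gamma=\max_{0\ne w\in\cN}\frac{q(w)}{\langle w,Hw\rangle},\qquad q(w)=\sum_{\alpha\in\Phi}\|\Pi_TE_\alpha w\|^2 .
\end{equation}

The second parameter is combinatorial. Suppose that $K$ is $SU(N)$, $\mathrm{Spin}(N)$ with $N\ge7$, or $Sp(r)$ with $N=2r\geq4$. In standard coordinates, list the eigenvalues of $\lambda$ on $\C^N$ in decreasing order. For $SU(N)$ the list is $(\lambda_1,\dots,\lambda_N)$. Otherwise it is
\[
(\lambda_1,\dots,\lambda_r,[0],-\lambda_r,\dots,-\lambda_1),\qquad r=\lfloor N/2\rfloor,
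\]
where the bracketed zero is present for odd $N$. For $\mathrm{Spin}(2r)$ we arrange $\lambda_r\ge0$ by an outer automorphism. Split the list into \emph{runs} of equal entries, with values $l_1>\dots>l_s$ and lengths $b_1,\dots,b_s$, and set
\begin{equation}\label{eq:M}
M=\max_{1<m<s}\frac{b_m}{l_{m-1}-l_{m+1}},\qquad\max\emptyset=0 .
\end{equation}
There is one modification for $Sp(r)$. If $\lambda_\ell$ is the last positive entry, the denominator for the run of zeros is $\lambda_{\ell-1}+\lambda_\ell$, and this run is ignored when $\ell=1$. For exceptional groups set $M=0$. For a product, take the maximum over the simple factors.

For example, $M=0$ for product states, for rectangular Young diagrams and for half-spin representations. A Young diagram with $k$ nonzero rows has $M\le k/2$. The adjoint representation of $SU(N)$ and the vector representation of $SO(N)$ both have $M=(N-2)/2$.

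\subsection{Testing strategy}

An \emph{$\eps$-tester} with $n$ copies is a two-outcome measurement on $V^{\otimes n}$ with two properties. It accepts $y^{\otimes n}$ with probability at least $2/3$ for all $y\in\cC$. It accepts $\psi^{\otimes n}$ with probability at most $1/3$ for all unit vectors with $\delta(\psi)\ge\eps$. Let $n^*(\eps)$ be the least $n$ for which an $\eps$-tester exists.

The \emph{Cartan test} measures $\{P_n,1-P_n\}$ and accepts on the first outcome. It accepts $\psi$ with probability $p_n(\psi)$, so it never rejects a coherent state. A standard averaging argument, given in Appendix~\ref{app:main}, shows that other measurements cannot do substantially better.

\begin{proposition}\label{prop:twirl}
Suppose that an $n$-copy measurement accepts every coherent state with probability at least $c$. Then for every unit vector $\psi$ it accepts some $k\psi$, $k\in K$, with probability at least $c\,p_n(\psi)$.
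\end{proposition}

\subsection{Main result}

\begin{theorem}\label{thm:main}
For all $K$ and $V$ as above and all $0<\eps\le1/8$,
\[
n^*(\eps)\asymp\frac1\eps+\sqrt{\frac M\eps}.
\]
The upper bound is attained by the Cartan test. In particular, a family of representations can be tested with a number of copies depending only on $\eps$ if and only if $M$ is bounded on the family.
\end{theorem}

The upper bound rests on the following explicit estimate.

\begin{theorem}\label{thm:sound}
For every $n\ge2$ and $\psi\neq0$, with $\bar\delta=\min\{\delta(\psi),1/3\}$,
\[
(1-\delta(\psi))^n\le p_n(\psi)\le\exp\Big(-\theta_n\big(\bar\delta-\tfrac32\bar\delta^2\big)\Big),
\qquad\theta_n=\frac{n(n-1)}{n-1+\Gamma}.
\]
\end{theorem}

The constant $\theta_n$ cannot be improved in the standard examples.

\begin{proposition}\label{prop:sharp}
In each of the following cases $\Gamma$ has the stated value, and for every $n\ge2$ we have $\max\{p_n(\psi):\delta(\psi)=\eps\}=1-\theta_n\eps+O(\eps^2)$ as $\eps\to0$.
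\begin{center}
\begin{tabular}{llc}
coherent states & representation & $\Gamma$\\\hline
product states & $\C^{d_1}\otimes\dots\otimes\C^{d_k}$, $k,d_i\ge2$ & $1$\\
Slater determinants & $\bigwedge^k\C^N$, $2\le k\le N-2$ & $2$\\
even fermionic Gaussian states & half-spin of $\mathrm{Spin}(2r)$, $r\ge4$ & $3$\\
isotropic vectors & $\C^N$ of $SO(N)$, $N\ge7$ & $(N-2)/2$
\end{tabular}
\end{center}
\end{proposition}

\begin{corollary}\label{cor:mixed}
Let $\Gamma'=\max\{\Gamma,1\}$.
\begin{enumerate}
\item[(i)] For a density matrix $\sigma$ with $\delta=1-\max_{y\in\cC}\langle y,\sigma y\rangle$, the upper bound of Theorem~\ref{thm:sound} holds for $\tr P_n\sigma^{\otimes n}$, with $\Gamma'$ in place of $\Gamma$.
\item[(ii)] Let $0<\eps<1/3$ and $0<\kappa<1$. Consider tests that always accept coherent states, and accept states of infidelity at least $\eps$ with probability at most $\kappa$. The least number $n$ of copies for such a test satisfies
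\[
\frac{\log(1/\kappa)}{-\log(1-\eps)}\le n\le\Big\lceil\Gamma'+\frac{\log(1/\kappa)}{\eps-\frac32\eps^2}\Big\rceil .
\]
\end{enumerate}
\end{corollary}

The proof has four steps. We first show that the nearest coherent state is unique and depends smoothly on $\psi$ whenever $\delta<1/3$, whatever the representation. Next we compute the action of $\cL$ on the fidelity in this tube. This yields a function $R$ for Lemma~\ref{lem:h} that is constant outside the tube. We then bound $\Gamma$ in terms of $M$. Finally, when $M$ is large, we construct states that are far from $\cC$ and still pass the test.

\section{Proof of the copy complexity bounds}\label{sec:proof}

\subsection{A tube of universal radius}\label{sec:tube}

For $z=\sum_\alpha z_\alpha\tau_\alpha\in T$ let $E_z=\sum_\alpha z_\alpha\Lambda_\alpha^{-1/2}E_{-\alpha}$, so that $E_zv=z$. For $w\in\cN$ define
\[
S_w(z,z')=\langle w,E_zE_{z'}v\rangle .
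\]
This bilinear form is symmetric because $[E_z,E_{z'}]v\in\mathfrak gv$. By definition of $q$,
\begin{equation}\label{eq:qS}
q(w)=\sum_{\alpha,\alpha'\in\Phi}\Lambda_\alpha|S_w(\tau_\alpha,\tau_{\alpha'})|^2 .
\end{equation}
Rotating by $K$ and a phase, we may assume that $v$ is a nearest coherent state to a given unit vector $\psi$. The first-order condition gives $\psi\perp T$, that is,
\begin{equation}\label{eq:nf}
\psi=\sqrt\omega\,v+\sqrt\delta\,w,\qquad w\in\cN,\quad\|w\|=1,\quad\omega+\delta=1 .
\end{equation}

\begin{proposition}\label{prop:tube}
Every $y\in\cC$ satisfies $\|\Pi_\cN y\|\le\sqrt2\,(1-|\langle v,y\rangle|)$. Consequently:
\begin{enumerate}
\item[(i)] $|S_w(z,z')|\le\sqrt2\,\|w\|\|z\|\|z'\|$ for all $w\in\cN$ and $z,z'\in T$.
\item[(ii)] For any vector of the form \eqref{eq:nf} with $\delta<1/3$, the nearest coherent state is $v$, uniquely up to phase. In particular $\delta(\psi)=\delta$.
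\end{enumerate}
\end{proposition}

\subsection{The fidelity along the $h$-transform}\label{sec:gen}

\begin{proposition}\label{prop:gen}
The function $u=\log\omega$ is smooth on $\{\delta<1/3\}$. At a point \eqref{eq:nf} of this set, put $a=\langle w,Hw\rangle$ and $b=|\lambda-\mu(w)|^2$. Then $b\le2a$, $D=2\delta a-\delta^2b$, and
\[
|\nabla u|^2=4\delta^2b,\qquad
\cL u=8J+4(n-1)D-4n\delta^2b,\qquad\text{where}\quad0\le J\le\frac{\Gamma a\delta}{1-3\delta}.
\]
\end{proposition}

Propositions~\ref{prop:tube} and \ref{prop:gen} are proved in Appendix~\ref{app:tube}. The bound on $J$ blows up at the edge of the tube. We compensate by choosing a barrier whose slope vanishes there.

\begin{proposition}\label{prop:barrier}
Let $\varphi$ be a smooth function on $[0,1]$ that vanishes near $[1/3,1]$ and satisfies $0\le\varphi(x)\le(1-3x)_+$ and $\varphi'\ge-3$. Then $R=\exp(-\theta_n\int_0^{\delta}\varphi)$ is smooth, and $\cL R\le4n(n-1)DR$.
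\end{proposition}

\begin{proof}
Near $\{\delta\ge1/3\}$ the function $R$ is constant, and the inequality follows from $D\ge0$. Inside the tube write $\theta=\theta_n$ and $t=\theta\omega\varphi(\delta)$. The first two derivatives of $\log R$ with respect to $u$ are $t$ and $t-\theta\omega^2\varphi'$. Proposition~\ref{prop:gen} therefore gives
\begin{equation}\label{eq:LR}
\frac{\cL R}{4R}=2tJ+(n-1)tD+\delta^2b\,\big[t(t-n+1)-\theta\omega^2\varphi'\big].
\end{equation}
Since $b\le2a$, we have $D\ge2\omega\delta a\ge\omega\delta b$. The definition of $\theta$ says that $\theta\Gamma=(n-1)(n-\theta)$. Hence
\[
2tJ\le2\theta\Gamma\omega\delta a\le(n-1)(n-\theta)D .
\]
Since $t\le\theta\omega\le n$, the bracket in \eqref{eq:LR} is at most $\theta\omega(1+3\omega)$. Moreover,
\[
\theta-t\ge\theta\big(1-\omega(1-3\delta)\big)=\theta\delta(1+3\omega).
\]
The last term of \eqref{eq:LR} is thus at most $\theta\delta(1+3\omega)D\le(n-1)(\theta-t)D$. The three contributions add up to at most $n(n-1)D$.
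\end{proof}

\subsection{The size of $\Gamma$}\label{sec:gamma}

\begin{proposition}\label{prop:Gamma}
For a tensor product of nontrivial representations of two groups, $\Gamma=\max\{\Gamma_1,\Gamma_2,1\}$, where $\Gamma_i=0$ if the $i$-th normal space is zero. In all cases, $\Gamma\le120+4M$.
\end{proposition}

The proof is in Appendix~\ref{app:gamma}, together with that of Proposition~\ref{prop:sharp}.

\subsection{Hard states}\label{sec:hard}

\begin{proposition}\label{prop:hard}
If $M\ge40$ and $0<\eps\le1/8$, there is a unit vector $\psi$ with $\delta(\psi)\ge\eps$ and $p_n(\psi)\ge1-8n^2\eps/M$ for all $n$.
\end{proposition}

A long run makes $V$ hard to distinguish from a representation of a larger group. We obtain $\psi$ by projecting a coherent state of that group onto $V$. The details are in Appendix~\ref{app:hard}.

\subsection{Proof of the main statements}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
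The lower bound holds because $y^{\otimes n}\in V_{n\lambda}$ for $y\in\cC$. For the upper bound, mollify $x\mapsto(1-\eta-3x)_+$ on $\mathbb R$ with a kernel supported in $[-\eta/6,\eta/6]$, where $\eta>0$ is small. The result is an admissible $\varphi$ in Proposition~\ref{prop:barrier}. Lemma~\ref{lem:h} gives $p_n\le\exp(-\theta_n\int_0^\delta\varphi)$. As $\eta\to0$, the integral tends to $\bar\delta-\frac32\bar\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\delta(\psi)\ge\eps$, Theorem~\ref{thm:sound} gives $p_n(\psi)\le e^{-\theta_n\eps/2}$. By Proposition~\ref{prop:Gamma},
\[
\theta_n\ge\frac12\min\Big\{n,\frac{n(n-1)}{120+4M}\Big\}.
\]
So $p_n(\psi)\le1/3$ once $n$ exceeds a universal multiple of $\eps^{-1}+(M/\eps)^{1/2}$.

Conversely, suppose that an $\eps$-tester with $n$ copies exists. Proposition~\ref{prop:twirl} forces $p_n(\psi)\le1/2$ whenever $\delta(\psi)\ge\eps$. States with $\delta(\psi)=\eps$ exist by Proposition~\ref{prop:tube}(ii). They have $p_n\ge1-n\eps$, so $n\ge1/(2\eps)$. If $M\ge40$, Proposition~\ref{prop:hard} also gives $n\ge\frac14(M/\eps)^{1/2}$. If $M<40$, then $(M/\eps)^{1/2}\le\sqrt5/\eps$, and the first bound suffices.
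\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixed}]
For (i), let $\Psi\in V\otimes\C^d$ purify $\sigma$, and consider the group $K\times SU(d)$. Its parameter is $\Gamma'$ by Proposition~\ref{prop:Gamma}, and $\omega(\Psi)=\max_y\langle y,\sigma y\rangle$. Its Cartan component is $V_{n\lambda}\otimes\mathrm{Sym}^n\C^d$. The vector $(P_n\otimes1)\Psi^{\otimes n}$ is invariant under simultaneous permutations and under permutations of the copies of $V$ alone. It therefore lies in this component, and $p_n(\Psi)=\tr P_n\sigma^{\otimes n}$.

For (ii), the upper bound follows from $\theta_n\ge n-\Gamma'$. The lower bound follows from Proposition~\ref{prop:twirl} with $c=1$ and from $p_n\ge(1-\delta)^n$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have determined, up to universal constants, how many copies are needed to test any compact highest weight orbit. Size independence for product states and fermionic Gaussian states is the case $M=0$. The only obstruction to size independence is a long interior run in the highest weight.

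The result has some limitations. It concerns copies only, and we give no efficient circuit for measuring $P_n$ in general. The barrier is constant for $\delta\ge1/3$, so Theorem~\ref{thm:sound} does not describe the exact soundness at large distance. We proved that $\theta_n$ is the exact first-order constant only in the cases of Proposition~\ref{prop:sharp}. For other weights, Propositions~\ref{prop:Gamma} and \ref{prop:hard} determine its order of magnitude. Finally, noncompact groups are not covered, since Lemma~\ref{lem:defect} uses a positive definite invariant form.

\appendix

\section{Remaining proofs for Section~\ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:defect}]
Every weight has norm at most $|\lambda|$. The weights of norm $|\lambda|$ are the Weyl conjugates of $\lambda$, and their weight vectors are coherent. This gives the claim about $H$.

For a unit vector $\psi$, rotate $\mu=\mu(\psi)$ into the Cartan subalgebra. Then $|\mu|^2=\langle\psi,\mu\psi\rangle\le|\lambda||\mu|$. If $|\mu|=|\lambda|$, equality forces $\psi$ to have weight $\mu$, so $\psi$ is coherent. Conversely $\mu(v)=\lambda$. Finally, for any unit vector, $|\lambda-\mu|^2=2\langle\psi,H\psi\rangle-D(\psi)$.
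\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:h}]
Direct differentiation gives
\begin{equation}\label{eq:ell}
\nabla\log\|\psi\|^2=2\mu,\qquad\Delta\log\|\psi\|^2=4(C_\lambda-|\mu|^2)=8(\lambda,\rho)+4D .
\end{equation}
Hence $\Delta h=(4C_{n\lambda}-4n(n-1)D)h$. The function $hp_n=\|P_n\psi^{\otimes n}\|^2$ is the squared norm of an equivariant map into $V_{n\lambda}$, so $\Delta(hp_n)=4C_{n\lambda}hp_n$. The product rule yields $\cL p_n=4n(n-1)Dp_n$. By It\^o's formula, $N_tp_n(Z_t)$ is a bounded martingale and $N_tR(Z_t)$ is a bounded supermartingale.

Integrating $dN_t$ gives
\[
2n(n-1)\int_0^\infty\E[N_tD(Z_t)]\,dt=1-\E N_\infty\le1 .
\]
So $\E[N_tD(Z_t)]\to0$ along a sequence $t_k\to\infty$. Let $f$ be either $p_n$ or $R$. It is continuous on a compact space and equals $1$ where $D=0$. For each $\eta>0$ there is thus a constant $c_\eta$ with $|f-1|\le\eta+c_\eta D$. It follows that $\E[N_{t_k}f(Z_{t_k})]\to\E N_\infty$. Therefore $p_n(\psi)=\E N_\infty\le R(\psi)$.
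\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twirl}]
Let $\sigma_\psi$ be the Haar average of the projections onto $(k\psi)^{\otimes n}$. It commutes with $K$, and $V_{n\lambda}$ has multiplicity one. By Schur's lemma, $\sigma_v=P_n/\dim V_{n\lambda}$ and $\sigma_\psi\ge p_n(\psi)\sigma_v$. Take the trace against the accepting operator of the measurement.
\end{proof}

\section{Proofs for Sections~\ref{sec:tube} and \ref{sec:gen}}\label{app:tube}

\begin{proof}[Proof of Proposition~\ref{prop:tube}]
Let $y$ be a multiple of a coherent state, scaled so that $\langle v,y\rangle=1$. We first show that
\begin{equation}\label{eq:log}
\log\|y\|^2\le\|\Pi_Ty\|^2 .
\end{equation}
The identity $\sum_jX_jy\otimes X_jy=|\lambda|^2y\otimes y$ holds for $v$, and hence for $y$ by invariance. Pairing the first factor with $v$ gives
\[
Hy=\sum_{\alpha\in\Phi}\zeta_\alpha E_{-\alpha}y,\qquad\zeta_\alpha=\langle E_{-\alpha}v,y\rangle,\qquad\sum_\alpha|\zeta_\alpha|^2=\langle\Pi_Ty,H\Pi_Ty\rangle .
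\]
Put $A=\langle y,Hy\rangle/\|y\|^2$ and $m_\alpha=\langle y,E_{-\alpha}y\rangle/\|y\|^2$. Then $A=\sum_\alpha\zeta_\alpha m_\alpha$. Lemma~\ref{lem:defect} gives $2\sum_\alpha|m_\alpha|^2\le|\lambda-\mu(y)|^2\le2A$. By Cauchy--Schwarz, $A\le\langle\Pi_Ty,H\Pi_Ty\rangle$.

The vectors $y_t=e^{-tH}y$ stay in the coherent cone, satisfy $\langle v,y_t\rangle=1$, and converge to $v$. As $H$ commutes with $\Pi_T$, the last inequality applied to $y_t$ reads
\[
-\frac d{dt}\log\|y_t\|^2\le-\frac d{dt}\|\Pi_Ty_t\|^2 .
\]
Integration over $[0,\infty)$ proves \eqref{eq:log}.

Now let $y\in\cC$ and $c=|\langle v,y\rangle|$. The case $c=0$ is trivial. For $c>0$, \eqref{eq:log} gives
\[
\|\Pi_\cN y\|^2\le1-c^2+2c^2\log c\le2(1-c)^2 .
\]
For the second inequality, note that the right side minus the left vanishes at $c=1$ and has derivative $-4(1-c+c\log c)\le0$.

For (i), apply this bound to the normalisation of $\exp(sE_z)v$ and let $s\to0$. The terms of order $s^2$ give $\|\Pi_\cN E_z^2v\|\le\sqrt2\|z\|^2$. A symmetric bilinear form on a Hilbert space attains its norm on the diagonal, so (i) follows.

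For (ii), we have $|\langle\psi,y\rangle|\le\sqrt\omega\,c+\sqrt{2\delta}\,(1-c)$. Since $2\delta<\omega$, this is strictly less than $\sqrt\omega$ unless $c=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
Since $w\perp\mathfrak gv$, we have $\mu(\psi)=\lambda-\delta(\lambda-\mu(w))$. Also $a=(\lambda,\lambda-\mu(w))$. This gives the formula for $D$, and $b\le2a$ is Lemma~\ref{lem:defect}.

Equip $T$ with the real inner product $[z,z']=\Re\langle z,z'\rangle$. Define a real-linear operator $B$ on $T$ by
\[
[z,Bz']=\sqrt{\delta/\omega}\,\Re S_w(z,z').
\]
It is symmetric and anticommutes with multiplication by $i$. By Proposition~\ref{prop:tube}(i), $\|B\|^2\le2\delta/\omega<1$.

The map $y(z)=\exp(E_z)v$ gives a chart of the projective orbit near $v$, and $\|y(z)\|^2=1+\|z\|^2+O(\|z\|^3)$. Fix $X\in i\mathfrak k$ and put $\zeta=\Pi_TXv$. Then $X-E_\zeta$ stabilises $\C v$, so it preserves $\mathfrak gv$. Hence, for $z\in T$,
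\[
\langle v,Xz\rangle=\langle\zeta,z\rangle,\qquad\langle w,Xz\rangle=S_w(\zeta,z).
\]
Up to terms of third order in $(t,z)$, we obtain
\begin{align*}
\log\frac{|\langle e^{tX}\psi,y(z)\rangle|^2}{\|y(z)\|^2}
={}&\log\omega+2t(\lambda,X)+t^2\Big(\frac{\Re\langle\psi,X^2v\rangle}{\sqrt\omega}-(\lambda,X)^2\Big)\\
&+2t\,[z,(1+B)\zeta]-[z,(1-B)z].
\end{align*}
At $t=0$ the maximum over the orbit is unique by Proposition~\ref{prop:tube}(ii), and it is nondegenerate because $\|B\|<1$. Compactness and the implicit function theorem show that $\omega$ is smooth near $\psi$. The maximum over $z$ of the second line is $t^2[\zeta,G(B)\zeta]$, where $G(x)=(1+x)^2/(1-x)$.

Let $\phi(\psi)=\log\max_{y\in\cC}|\langle y,\psi\rangle|^2$. The expansion shows that $\nabla\phi=2\lambda$. To compute $\Delta\phi$, sum over $X=X_j$. The first line contributes $2(C_\lambda-|\lambda|^2)=4(\lambda,\rho)$. The nonzero values of $\zeta$ are $\sqrt{\Lambda_\alpha/2}\,\tau_\alpha$ and $-i\sqrt{\Lambda_\alpha/2}\,\tau_\alpha$ for $\alpha\in\Phi$. We also have
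\[
[i\tau,G(B)i\tau]=[\tau,G(-B)\tau],\qquad G(x)+G(-x)=2+\frac{8x^2}{1-x^2},\qquad\sum_{\alpha\in\Phi}\Lambda_\alpha=2(\lambda,\rho).
\]
Therefore
\[
\Delta\phi=8(\lambda,\rho)+8J,\qquad J=\sum_{\alpha\in\Phi}\Lambda_\alpha\big[\tau_\alpha,B^2(1-B^2)^{-1}\tau_\alpha\big].
\]
By \eqref{eq:qS} and \eqref{eq:Gamma},
\[
0\le J\le\frac{(\delta/\omega)\,q(w)}{1-2\delta/\omega}\le\frac{\Gamma a\delta}{1-3\delta}.
\]
Now $u=\phi-\log\|\psi\|^2$. By \eqref{eq:ell}, $\nabla u=2\delta(\lambda-\mu(w))$ and $\Delta u=8J-4D$. Finally,
\[
2\nabla\log h\cdot\nabla u=8n\delta(a-\delta b)=4nD-4n\delta^2b .
\]
All the operators involved commute with $K$, so the normal form \eqref{eq:nf} loses no generality.
\end{proof}

\section{Proofs for Section~\ref{sec:gamma}}\label{app:gamma}

Let $K_\lambda$ be the centraliser of $\lambda$. Its positive roots are the $\alpha>0$ with $\Lambda_\alpha=0$. Both forms in \eqref{eq:Gamma} are $K_\lambda$-invariant. So the maximum is attained at a unit $K_\lambda$-highest weight vector $w\in\cN$, of weight $\lambda-\beta$ say. Then
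\begin{equation}\label{eq:anti}
\Gamma=\frac{q(w)}{(\lambda,\beta)},\qquad(\beta,\alpha)\le0\ \text{ for all }\alpha>0\text{ with }\Lambda_\alpha=0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:Gamma}]
For $V_1\otimes V_2$, the tangent space is $(T_1\otimes v_2)\oplus(v_1\otimes T_2)$. The form $q$ depends only on the components in $\cN_1\otimes v_2$, $v_1\otimes\cN_2$ and $T_1\otimes T_2$. It is the sum of $q_1$, $q_2$ and $\langle\cdot,H\cdot\rangle$ on these three components, respectively. As $H\ge0$ preserves each of them, the product formula follows. It remains to treat simple groups.

Let $k(\beta)$ count the ordered pairs $(\alpha,\alpha')\in\Phi^2$ with $\alpha+\alpha'=\beta$. Only these pairs contribute to \eqref{eq:qS}, and each has $|S_w(\tau_\alpha,\tau_{\alpha'})|^2\le2$. Symmetrising in the pair gives $q(w)\le k(\beta)(\lambda,\beta)$. Together with \eqref{eq:cas},
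\begin{equation}\label{eq:two}
\Gamma\le\min\Big\{k(\beta),\ 1+\frac{(\rho,\beta)}{(\lambda,\beta)}\Big\}.
\end{equation}
Exceptional groups have at most $120$ positive roots, which settles them.

Let $K$ be classical. If $\beta$ has $\ell^1$-norm at least $3$ in standard coordinates, then no coordinate cancels in any decomposition $\beta=\alpha+\alpha'$. If a decomposition exists, both roots are supported on the at most four nonzero coordinates of $\beta$. Thus $k(\beta)\le32$.

Otherwise, let $e_1,\dots,e_N$ be the weights of $\C^N$, ordered as in the list defining $M$. In the orthogonal and symplectic cases write $i'=N+1-i$, so that $e_{i'}=-e_i$. Then $\beta=e_i-e_j$, where $i<j$ lie in different runs. In those two cases we may also assume $(\lambda,e_i)>0$. The standard formulas for $\rho$ give $(\rho,\beta)\le j-i+1$.

Apply \eqref{eq:anti} to the roots $e_i-e_k$. It shows that no index $k$ follows $i$ in its run, except possibly $j'$. If $e_j\neq0$, apply it also to the roots $e_k-e_j$. It shows that no index precedes $j$ in its run, except possibly $i'$ and $j'$. Hence
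\[
j-i\le4+\sum_{\text{runs strictly between }i\text{ and }j}b_m .
\]
If $e_j=0$, we add the length of the zero run, which is at most $2M(\lambda,\beta)$. By \eqref{eq:M}, the runs in the sum have total length at most $2M(\lambda,\beta)$, not counting a symplectic zero run.

Suppose that a symplectic zero run, of length $b$, lies between $i$ and $j$. Then $\beta=e_i+e_k$ with $i,k\le\ell$. Unless $\beta=2e_\ell$, we have $(\lambda,\beta)\ge\lambda_{\ell-1}+\lambda_\ell$, and so $b\le M(\lambda,\beta)$. The case $\beta=2e_\ell$ cannot occur. Indeed, this weight space lies in the module $\mathrm{Sym}^{\lambda_\ell}(\C^{b+2})$ generated from $v$ by the symplectic subalgebra on the coordinates $\ell,\dots,\ell'$. The vector $w$ would be invariant under the symplectic group of the middle space $\C^b$. That group has no invariants in $\mathrm{Sym}^k\C^b$ for $k\geq1$. So $w$ would be proportional to $E_{-2e_\ell}v\in T$, contradicting $w\in\cN$.

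In all cases $(\rho,\beta)\le5+4M(\lambda,\beta)$. Since $(\lambda,\beta)\ge1/2$, \eqref{eq:two} gives $\Gamma\le11+4M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For product states, $\Gamma=1$ by the product formula. It is attained at the tensor product $w$ of two $K_\lambda$-highest tangent vectors from different factors.

In the other three cases, $H$ has integer eigenvalues and each $E_\alpha$, $\alpha\in\Phi$, lowers them by one. The eigenspace for $1$ is $T$. So $\Gamma$ is attained on the eigenspace for $2$, which is irreducible under $K_\lambda$. Its highest weight is $\lambda-\beta$, with $\beta$ equal to
\[
e_{k-1}+e_k-e_{k+1}-e_{k+2},\qquad e_{r-3}+e_{r-2}+e_{r-1}+e_r,\qquad2e_1,
\]
respectively. Formula \eqref{eq:cas} gives $q(w)=4$, $6$ and $N-2$, while $(\lambda,\beta)=2$.

In all four cases, $E_\alpha w\in T$ for every $\alpha>0$. Put $x=P_n(v^{\otimes(n-1)}\otimes w)$. For $z\in T$ we have $P_n(v^{\otimes(n-1)}\otimes z)=n^{-1}E_zv^{\otimes n}$, which has squared norm $\|z\|^2/n$. Applying \eqref{eq:cas} to $x$ and to $w$ yields
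\[
(n-1+\Gamma)(\lambda,\beta)\|x\|^2=\sum_{\alpha>0}\|E_\alpha x\|^2=\frac{q(w)}n=\frac{\Gamma(\lambda,\beta)}n .
\]
For $\eps<1/3$, the state $\psi=\sqrt{1-\eps}\,v+\sqrt\eps\,w$ has infidelity $\eps$. Keeping only the weights $n\lambda$ and $n\lambda-\beta$ in $P_n\psi^{\otimes n}$, we get
\[
p_n(\psi)\ge(1-\eps)^n+n^2\eps(1-\eps)^{n-1}\|x\|^2=1-\theta_n\eps+O(\eps^2).
\]
Theorem~\ref{thm:sound} gives the matching upper bound.
\end{proof}

\section{Proof of Proposition~\ref{prop:hard}}\label{app:hard}

Tensoring with the highest weight vectors of other factors changes neither $\delta$ nor $p_n$. We may therefore assume that $K$ is simple and classical. Let $b$ be the length of a run attaining $M$. Then $b\ge40$. Put $\eta=2\eps\le1/4$. We construct a unitary $K$-module $W\supset V$ and a vector $Y\in W$ such that
\begin{equation}\label{eq:Y}
\langle v,Y\rangle=1,\quad Y\perp T,\quad1+\eta\le\|Y\|^2\le e^\eta,\quad
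s_n:=\frac{\|P_nY^{\otimes n}\|^2}{\|Y\|^{2n}}\ge1-\frac{4n^2\eta}M\quad(n\ge1).
\end{equation}
Here $P_n$ is the projection from $W^{\otimes n}$ onto $V_{n\lambda}\subset V^{\otimes n}$.

This suffices. Let $\psi=P_1Y/\|P_1Y\|$. It has the form \eqref{eq:nf} with $\omega=(s_1\|Y\|^2)^{-1}\ge e^{-\eta}>2/3$. By Proposition~\ref{prop:tube}(ii), this number is its fidelity. Since $M\ge40$,
\[
s_1\|Y\|^2\ge(1-\eta/10)(1+\eta)\ge1+\tfrac74\eps\ge(1-\eps)^{-1},
\]
and so $\delta(\psi)\ge\eps$. Finally, $p_n(\psi)=s_n/s_1^n\ge s_n$.

In both constructions below, $Y^{\otimes n}$ lies in a submodule $W_n\supset V_{n\lambda}$. On the complement of $V_{n\lambda}$ in $W_n$, the Casimir operator $C$ is at most $C_{n\lambda}-b$. Markov's inequality then gives
\begin{equation}\label{eq:markov}
1-s_n\le\frac{C_{n\lambda}-\langle C\rangle}{b},
\end{equation}
where $\langle\cdot\rangle$ denotes the expectation in the normalised state $Y^{\otimes n}$.

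\paragraph{Case 1: $K=SU(N)$, or the run has nonzero value.}
Outside type $A$ we take the value to be positive, by symmetry. Let the run occupy positions $i+1,\dots,i+b$. It determines a path in the Dynkin diagram, from node $i$ to node $i+b$. For $\mathrm{Spin}(2r)$ with $i+b=r$, the path is $i,\dots,r-2,r$. The two ends of the path lie in the support of $\lambda$, and its interior nodes do not. The sum $\gamma$ of the simple roots on the path is a root, and $(\lambda,\gamma)=l_{m-1}-l_{m+1}=b/M$.

Write $\lambda=\lambda'+\lambda''$, where $\lambda'$ collects the fundamental weights at nodes up to $i$. Any connected subdiagram that meets the supports of both $\lambda'$ and $\lambda''$ has at least $b$ nodes. Take
\[
W=V_{\lambda'}\otimes V_{\lambda''},\qquad v=v'\otimes v'',\qquad W_n=V_{n\lambda'}\otimes V_{n\lambda''}.
\]

The Casimir gap follows from an argument of Dynkin \cite{Dyn}. Let $\nu=n\lambda-\beta$, $\beta\neq0$, be a highest weight of $W_n$, and let $I$ be the support of $\beta$ in the diagram. The corresponding highest vector lies in the tensor product of the two irreducible $\mathfrak g_I$-modules generated by the top vectors. Suppose that no component of $I$ meets both supports. Then each simple ideal of $\mathfrak g_I$ acts trivially on one factor, so this tensor product is irreducible. That contradicts $\beta\neq0$. Hence $|I|\ge b$, and
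\[
C_{n\lambda}-C_\nu=(n\lambda+\nu+2\rho,\beta)\ge2(\rho,\beta)\ge b .
\]

Let $F$ be the standard lowering operator of the $\mathfrak{sl}_2$ attached to $\gamma$. Let $m',m''\ge1$ be the pairings of $\lambda',\lambda''$ with the coroot of $\gamma$. Choose $s',s''>0$ with $m's'=m''s''$ and $m's'^2+m''s''^2=\eta$, and set
\[
Y=e^{s'F}v'\otimes e^{-s''F}v'' .
\]
Then $\|Y\|^2=(1+s'^2)^{m'}(1+s''^2)^{m''}\in[1+\eta,e^\eta]$. The weights of $Y$ are $\lambda-j\gamma$, and $\langle Fv,Y\rangle=m's'-m''s''=0$. So $Y\perp T$.

Both factors of $Y$ are coherent. Their moments $\mu'$ and $\mu''$ arise from $\lambda'$ and $\lambda''$ by rotating the components $m'\gamma/2$ and $m''\gamma/2$ in opposite directions, through the angles $2\arctan s'$ and $2\arctan s''$. Therefore
\begin{align*}
C_{n\lambda}-\langle C\rangle&=2n^2\big((\lambda',\lambda'')-(\mu',\mu'')\big)=n^2|\gamma|^2m'm''\sin^2(\arctan s'+\arctan s'')\\
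&\le n^2|\gamma|^2m'm''(s'+s'')^2=n^2|\gamma|^2(m'+m'')\eta=2n^2\eta(\lambda,\gamma).
\end{align*}
Now \eqref{eq:markov} gives \eqref{eq:Y}.

\paragraph{Case 2: the zero run of an orthogonal or symplectic group.}
Here $\lambda$ is a partition with $\ell$ rows, and $b=N-2\ell$. Let $f_1,\dots,f_N$ be an orthonormal weight basis of $\C^N$. Normalise the invariant bilinear form $Q$ by $Q(f_i,f_{i'})=1$ for $i\le r$. Realise the $GL_N$-module $W$ of highest weight $\lambda$ inside a tensor power of $\C^N$. Its highest vector $v$ is the tensor product, over the columns of $\lambda$, of the normalised wedges $f_1\wedge\dots\wedge f_k$, where $k$ is the column height. Let $W_n$ be the $GL_N$-module generated by $v^{\otimes n}$.

We use Littlewood's restriction rule \cite{HTW} in the following form. If a partition has fewer than $N/2$ rows, the restriction of its $GL_N$-module to $K$ contains that highest weight once. Every other highest weight of the restriction is a partition strictly contained in it. Since $C_\nu=\sum_i\nu_i(\nu_i+2\rho_i)$ and $2\rho_i\ge b$ for $i\le\ell$, the Casimir gap on $W_n$ is at least $b$.

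Obtain $Y$ from $v$ by the following substitution in every column.
\begin{itemize}
\item In the orthogonal case, replace $f_\ell$ by $f_\ell+sf_{\ell'}$, where $\lambda_\ell s^2=\eta$.
\item In the symplectic case, replace $f_{\ell-1}$ by $f_{\ell-1}+s'f_{\ell'}$ and $f_\ell$ by $f_\ell-s''f_{(\ell-1)'}$. Here $\lambda_{\ell-1}s'=\lambda_\ell s''$ and $\lambda_{\ell-1}s'^2+\lambda_\ell s''^2=\eta$.
\end{itemize}
The new vectors remain orthogonal, so $\|Y\|^2\in[1+\eta,e^\eta]$ as before. Also $Y\in GL_N\cdot v$, so $Y^{\otimes n}\in W_n$.

In the orthogonal case the weights of $Y$ are $\lambda-2je_\ell$. No positive multiple of $2e_\ell$ is a root, so $Y\perp T$. In the symplectic case the weights are $\lambda-j(e_{\ell-1}+e_\ell)$. The only relevant root vector maps $f_{\ell-1}\mapsto f_{\ell'}$ and $f_\ell\mapsto f_{(\ell-1)'}$. The overlap of $Y$ with the corresponding tangent vector is $\lambda_{\ell-1}s'-\lambda_\ell s''=0$. So again $Y\perp T$.

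On $\C^N\otimes\C^N$ we have $\sum_jX_j\otimes X_j=\mathrm{swap}-c$, where $c=\iota\iota^*$ and $\langle\iota,x\otimes y\rangle=Q(x,y)$. This is checked on the three irreducible summands. The sum of all swaps is a scalar on $W_n$, and each $c_{pq}$ annihilates $v^{\otimes n}$. Hence $C_{n\lambda}-C=2\sum_{p<q}c_{pq}$ on $W_n$, where $p,q$ run over tensor positions.

Let $u_1,\dots,u_\ell$ be the normalised new vectors, and put $Q_{ij}=Q(u_i,u_j)$. A pair of distinct columns of heights $k$ and $k'$ contributes $\sum_{i\le k,\,j\le k'}|Q_{ij}|^2$ to $\sum_{p<q}\langle c_{pq}\rangle$. A single column of height $k$ contributes
\[
\frac12\sum_{i<j\le k}|Q_{ij}-Q_{ji}|^2\le\sum_{i,j\le k}|Q_{ij}|^2 .
\]
Summing over the columns of $n\lambda$ gives
\[
C_{n\lambda}-\langle C\rangle\le2n^2\sum_{i,j\le\ell}\lambda_i\lambda_j|Q_{ij}|^2 .
\]
In the orthogonal case the only nonzero entry is $Q_{\ell\ell}$, with $|Q_{\ell\ell}|\le2s$. The right side is then at most $4n^2\eta\cdot2\lambda_\ell$. In the symplectic case the only nonzero entries have modulus $|Q_{\ell-1,\ell}|=|Q_{\ell,\ell-1}|\le s'+s''$. The right side is then at most $4n^2\eta(\lambda_{\ell-1}+\lambda_\ell)$. Both bounds equal $4n^2\eta\,b/M$, and \eqref{eq:markov} gives \eqref{eq:Y}.\qed

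\end{document}
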